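\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{myproposition}[mythm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof that the Ricci Flow can increase topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jane exhibited a Liouville torus whose geodesic flow acquires positive topological entropy under the Ricci Flow. His argument ends with a Melnikov integral evaluated by computer. We prove his theorem by hand. One integration by parts against a Jacobi field splits the Melnikov potential into a convolution and a remainder lying between $0$ and $2$, and the convolution oscillates too much for the remainder to cancel it.
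\end{abstract}

\section{Introduction}

Let $T^2=\RR^2/(2\pi\ZZ)^2$ carry a metric $ds^2=A(dx^2+dy^2)$ with Gaussian curvature $K$. By the \emph{entropy} of the metric we mean the topological entropy of its geodesic flow on the unit tangent bundle. The \emph{Ricci Flow} deforms the metric through metrics $A_t(dx^2+dy^2)$, smoothly for $t\geq0$ \cite{hamilton}, and its initial velocity is
\begin{equation}\label{EQNricci}
\frac{\partial A_t}{\partial t}\Big|_{t=0}=-2V,\qquad V:=KA=-\tfrac12\Delta\log A .
\end{equation}

On a closed surface of variable negative curvature the normalised Ricci Flow lowers the entropy, by a theorem of Manning \cite{manning}. Jane \cite{jane} showed that on a torus the opposite can happen. His metric, which we fix for the rest of the paper, is
\begin{equation}\label{EQNmetric}
A=f(x)+g(y),\qquad f(x)=\frac{1}{(1+\mu\cos x)^2},\qquad \mu=\frac18,
\end{equation}
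where $g>-1/2$ is any smooth $2\pi$-periodic function with $g(y)=y^2(1-y^2)$ for $|y|\le1$.

Define $x(\tau)$ by $\tau=x+\mu\sin x$. As we shall see, the curves
\[
\gamma_\kappa(\tau)=\big(x(\tau),\,\sech(\tau+\kappa)\big),\qquad \kappa\in\RR,
\]
are geodesics homoclinic to the closed geodesic $y=0$. Their \emph{Melnikov potential} is the total curvature along $\gamma_\kappa$, measured relative to the closed geodesic:
\[
L(\kappa):=\int_{-\infty}^{\infty}\Big[V(\gamma_\kappa(\tau))-V(x(\tau),0)\Big]\,d\tau .
\]
The integrand decays exponentially, together with its $\kappa$-derivatives, and $L$ is smooth and $2\pi$-periodic. The Melnikov method gives the following criterion, which is the potential form of \cite[Proposition A]{jane}.

\begin{myproposition}\label{THMcriterion}
If $L$ is not constant, then $A_t(dx^2+dy^2)$ has positive entropy for all sufficiently small $t>0$.
\end{myproposition}

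The difficulty is to verify the hypothesis. Jane computes the derivatives of $K$, bounds the tails of the Melnikov integral, and applies a Runge--Kutta scheme to what is left. Damasceno, Dias Carneiro and Ram\'{\i}rez-Ros \cite{ddr} later proved an analogue for elliptical billiards under the curvature flow without numerics, by locating the poles of a Melnikov potential. We know of no earlier proof without numerics for Jane's torus. Here we give one, using a single identity and two elementary estimates.

\begin{mythm}[Jane]\label{THMmain}
The metric \eqref{EQNmetric} has zero entropy, and its image under the Ricci Flow has positive entropy at all sufficiently small times $t>0$.
\end{mythm}

The identity is a variant of the classical device of integrating the Riccati equation along a geodesic, which Manning also uses in \cite{manning}. Proposition \ref{THMcriterion} rests on known ideas: the splitting formula of Poincar\'e and Melnikov \cite{melnikov, robinson}, and the theorem of Burns and Weiss \cite{burns} that a topological crossing of invariant manifolds forces positive entropy. We include short proofs of both in the form needed, the second by following paths in the manner of Kennedy and Yorke \cite{kennedy}.

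Section \ref{SECTmelnikov} proves proposition \ref{THMcriterion}. Section \ref{SECTtorus} contains the new argument: the identity is in subsection \ref{SECTliouville} and the estimates are in subsection \ref{SECTestimate}. A reader who knows the Melnikov method can go there after equation \eqref{EQNloop}.

\section{The Melnikov method for the Ricci Flow}\label{SECTmelnikov}

\subsection{Splitting of the homoclinic loop}

We parametrize geodesics by the time $\tau$ with $ds=A_t\,d\tau$, and write a dot for $d/d\tau$. By the Maupertuis principle the geodesic equations become
\begin{equation}\label{EQNgeodesic}
\ddot x=\tfrac12\partial_xA_t,\qquad \ddot y=\tfrac12\partial_yA_t,\qquad \dot x^2+\dot y^2=A_t .
\end{equation}
For a flow without rest points on a compact manifold, a smooth change of time does not affect whether the topological entropy is zero \cite{ohno}. We may therefore work with \eqref{EQNgeodesic}.

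Put $E=\frac12(\dot y^2-g(y))$. By \eqref{EQNricci} and \eqref{EQNgeodesic},
\begin{equation}\label{EQNenergy}
\dot E=-t\,\dot y\,V_y+O(t^2).
\end{equation}
In particular $E$ is an integral when $t=0$. Its zero level contains the closed geodesic $(x(\tau),0)$ and the curves $\gamma_\kappa$, since along these
\begin{equation}\label{EQNloop}
\dot x^2=f,\qquad \dot y^2=g,\qquad \ddot x=\tfrac12f',\qquad \ddot y=\tfrac12g' .
\end{equation}

Use $(y,\dot y)$ as co-ordinates on the section $\{x=0 \bmod 2\pi,\ \dot x>0\}$. The geodesic $\gamma_\kappa$ crosses it at $z(\kappa)=(\sech\kappa,\sech'\kappa)$. These points and the origin form a loop, and $dE$ vanishes on the loop only at the origin. For small $t$ the return map $P_t$ is defined near the loop and is smooth in all variables, including $t$. We have $P_0z(\kappa)=z(\kappa+2\pi)$. The linearised equation along $y=0$ is $\ddot y=y$, so the origin is a saddle of $P_0$ with eigenvalues $e^{\pm2\pi}$.

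A saddle persists under perturbation, and its local invariant manifolds depend smoothly on parameters \cite[Appendix 1]{palis}. Hence there is a chart $\psi_t(u,v)$, smooth in $t$, in which the local unstable and stable manifolds of $P_t$ are the $u$-axis and the $v$-axis. Choose it so that the loop leaves along the positive $u$-axis. On a small square $B=[-\delta,\delta]^2$, and for all small $t$, we then have
\begin{equation}\label{EQNsaddle}
P_t(u,v)=(\alpha u,\beta v),\qquad \alpha\geq2,\quad 0<\beta\le\tfrac12,
\end{equation}
where $\alpha$ and $\beta$ are functions of $(t,u,v)$.

\begin{lemma}\label{THMsplitting}
Let $z^u_t$ and $z^s_t$ be smooth curves with $z^u_0=z^s_0=z(\kappa)$. Suppose that a fixed backward iterate of $z_t^u$ under $P_t$ lies on the $u$-axis of $B$, and that $z^s_t$ lies on the $v$-axis of $B$. Then
\[
E(z^u_t)-E(z^s_t)=-tL'(\kappa)+O(t^2).
\]
\end{lemma}

\begin{proof}
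All $t$-derivatives below are taken at $t=0$. Integrating \eqref{EQNenergy} gives
\[
\frac{d}{dt}E(z^s_t)=\frac{d}{dt}E(P_t^nz^s_t)+\int_0^{2\pi n}\dot y\,V_y\,d\tau ,
\]
with the integral taken along $\gamma_\kappa$. Write $P_t^nz^s_t=\psi_t(0,v_n(t))$. Since $E\circ\psi_0$ vanishes on the axes, the first term on the right equals $dE(\partial_t\psi_t)$ evaluated at $(0,v_n(0))$. This tends to $0$ as $n\to\infty$, because $dE=0$ at the origin. Thus $\frac d{dt}E(z^s_t)=\int_0^\infty\dot y\,V_y\,d\tau$. Backward iteration gives $\frac d{dt}E(z^u_t)=-\int_{-\infty}^0\dot y\,V_y\,d\tau$ in the same way. Finally, $L'(\kappa)=\int_{-\infty}^\infty\dot y\,V_y\,d\tau$.
\end{proof}

\subsection{Proof of proposition \ref{THMcriterion}}

As $L$ is periodic and not constant, there are $\kappa_1<\kappa_2$ with $L'(\kappa_1)L'(\kappa_2)<0$. Subtracting a large multiple of $2\pi$ from both, we may assume that in the chart $\psi_0$ the arc $z([\kappa_1,\kappa_2])$ is a segment $I=[a,b]\times\{0\}$ with $0<a<b<\delta$. Choose $m$ so that $P_0^m(I)$ lies on the $v$-axis, in the interior of $B$. From now on points are written in the chart $\psi_t$.

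For small $t>0$ the arc $P_t^m(I)$ lies in the interior of $B$ and misses the $u$-axis. Let $(u_t,v_t)$ be one of its ends. Lemma \ref{THMsplitting}, applied to $(u_t,v_t)$ and $(0,v_t)$, gives
\[
u_t\,\big(\partial_uE+o(1)\big)=-tL'(\kappa_i)+O(t^2).
\]
Along $P_0^m(I)$ we have $dE\neq0$ and $\partial_vE=0$, so $\partial_uE$ has constant sign there. Hence, for all small $t>0$, the two ends of $P_t^m(I)$ lie strictly on opposite sides of the $v$-axis.

Fix such a $t$ and write $P=P_t$. Take $\eta>0$ so small that $P^m$ maps the rectangle $S=[a,b]\times[-\eta,\eta]$ into $B\cap\{|v|\geq2\eta\}$, with one vertical side going into $\{u\le0\}$ and the other into $\{u\geq\eta\}$. Call a path in $B$ \emph{long} if it meets both $\{u\le0\}$ and $\{u\geq\eta\}$. Choose $n$ with $2^n\eta\geq\delta$.

A long path has a subpath that runs from $u=0$ to $u=\eta$. Apply $P$ to it repeatedly, each time cutting off the image where it first reaches $u=\delta$. By \eqref{EQNsaddle}, after any number $k\geq n$ of steps we have a path running from $u=0$ to $u=\delta$ inside $\{|v|\le\eta\}$. We use this in two ways.
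\begin{itemize}
\item With $k=n+m$, it gives a subpath whose image under $P^{n+m}$ is long and lies in $\{|v|\le\eta\}$.
\item With $k=n$, we cut further to a path crossing $S$ between its vertical sides, and then apply $P^m$. This gives a subpath whose image under $P^{n+m}$ is long and lies in $\{|v|\geq2\eta\}$.
\end{itemize}
By induction, for every $j$ there are $2^j$ orbit segments of $P^{n+m}$ of length $j$, any two of which are at least $\eta$ apart at some step. The corresponding $P$-orbits stay in the compact set $B\cup P(S)\cup\dots\cup P^m(S)$, on which the section is transverse to the flow and the return time is bounded. So the flow has $2^j$ uniformly separated orbit segments of duration $O(j)$, and its entropy is positive. \qed

\section{The Melnikov potential of Jane's torus}\label{SECTtorus}

\subsection{Two consequences of the Liouville form}\label{SECTliouville}

In this section $t=0$.

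\begin{lemma}\label{THMzero}
The metric \eqref{EQNmetric} has zero entropy.
\end{lemma}

\begin{proof}
The equations \eqref{EQNgeodesic} separate into $\ddot x=\frac12f'(x)$ and $\ddot y=\frac12g'(y)$. In a conservative system with one degree of freedom, every recurrent orbit is a rest point or is periodic. Hence every recurrent orbit of \eqref{EQNgeodesic} lies in an invariant circle or $2$-torus on which the flow acts by translations. Each ergodic measure is carried by the closure of a recurrent orbit, and so has zero entropy. The variational principle completes the proof.
\end{proof}

The normal component of the Jacobi field $\partial\gamma_\kappa/\partial\kappa$ is $J:=\dot x\dot y$. We use it to remove the second derivatives of $A$ from the integrand of $L$.

\begin{lemma}\label{THMidentity}
Along $\gamma_\kappa$,
\[
V(x,y)-V(x,0)=\frac{6y^2}{f}+\frac{\dot J^2}{f^2A}+\frac{d}{d\tau}\bigg(\frac{J\dot J}{f^2A}\bigg).
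\]
\end{lemma}

\begin{proof}
From \eqref{EQNloop} we get $2\dot J=f'\dot y+g'\dot x$, and then
\[
2\ddot J=(f''+g'')J+f'g',\qquad 2\dot J\dot f=f'^2J+ff'g',\qquad 2\dot J\dot g=g'^2J+gf'g' .
\]
We differentiate $\dot J/A$ and $\dot J/f$. In both cases the terms in $f'g'$ cancel:
\begin{align*}
\frac d{d\tau}\frac{\dot J}{A}&=\Big(\frac{f''+g''}{2A}-\frac{f'^2+g'^2}{2A^2}\Big)J=-V(x,y)\,J,\\
\frac d{d\tau}\frac{\dot J}{f}&=\Big(\frac{f''+g''}{2f}-\frac{f'^2}{2f^2}\Big)J=-\Big(V(x,0)+\frac{6y^2}{f}\Big)J .
\end{align*}
The first line is the Jacobi equation, and the second uses $g''=2-12y^2$. Put $Q=J\dot J/(f^2A)$. Since $1/f-1/A=J^2/(f^2A)$, subtracting the first line from the second gives
\[
J\dot Q+\dot JQ=\Big(V(x,y)-V(x,0)-\frac{6y^2}f\Big)J .
\]
Now divide by $J$. It vanishes only at $\tau=-\kappa$, where the identity follows by continuity.
\end{proof}

\subsection{The first Fourier coefficient of the potential}\label{SECTestimate}

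Let $w=1+\mu\cos x$, regarded as a $2\pi$-periodic function of $\tau$, so that $\dot x=1/w$ and $f=1/w^2$. The last term in lemma \ref{THMidentity} integrates to zero, because $J$ and $\dot J$ decay at both ends. Thus $L=L_1+L_2$, where
\[
L_1(\kappa)=6\int_{-\infty}^\infty w^2\sech^2(\tau+\kappa)\,d\tau,\qquad
L_2(\kappa)=\int_{-\infty}^\infty\frac{\dot J^2}{f^2A}\,d\tau .
\]

\begin{lemma}\label{THMsmall}
For every $\kappa$ we have $0\le L_2(\kappa)\le2$.
\end{lemma}

\begin{proof}
On $\gamma_\kappa$ we have $A\geq f$, so the integrand is at most the square of
\[
w^3\dot J=w^2\ddot y+\mu\dot y\sin x .
\]
The substitution $r=\tanh(\tau+\kappa)$ gives
\[
\int_{-\infty}^\infty\dot y^2d\tau=\int_{-1}^1r^2dr=\frac23,\qquad
\int_{-\infty}^\infty\ddot y^2d\tau=\int_{-1}^1(2r^2-1)^2dr=\frac{14}{15}.
\]
Both are less than $1$. By the triangle inequality for the $L^2$ norm,
\[
\sqrt{L_2}\le(1+\mu)^2+\mu=\frac{89}{64}<\sqrt2 . \qedhere
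\]
\end{proof}

\begin{lemma}\label{THMlarge}
We have $\int_0^{2\pi}L_1(\kappa)\cos\kappa\,d\kappa>9/2$.
\end{lemma}

\begin{proof}
The function $L_1$ is a convolution and $\sech^2$ is even, so the integral equals
\[
6\int_{-\infty}^\infty\sech^2\sigma\cos\sigma\,d\sigma\cdot\int_0^{2\pi}w^2\cos\tau\,d\tau .
\]
The first integral is the standard Fourier transform $\pi/\sinh(\pi/2)$, which exceeds $6/5$ because $\sinh(\pi/2)<5/2$. In the second we integrate by parts, using $d(w^2)/d\tau=-2\mu\sin x$ and $|\sin x-\sin\tau|\le|x-\tau|\le\mu$:
\[
\int_0^{2\pi}w^2\cos\tau\,d\tau=2\mu\int_0^{2\pi}\sin x\sin\tau\,d\tau\geq2\mu(\pi-4\mu)>\frac58 .
\]
The product is therefore greater than $6\cdot\frac65\cdot\frac58=\frac92$.
\end{proof}

\begin{proof}[Proof of theorem \ref{THMmain}]
The initial entropy is zero by lemma \ref{THMzero}. Lemma \ref{THMsmall} says that $|L_2-1|\le1$, so lemma \ref{THMlarge} gives
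\[
\int_0^{2\pi}L\cos\kappa\,d\kappa=\int_0^{2\pi}\big(L_1+(L_2-1)\big)\cos\kappa\,d\kappa>\frac92-\int_0^{2\pi}|\cos\kappa|\,d\kappa=\frac12 .
\]
Hence $L$ is not constant, and proposition \ref{THMcriterion} applies.
\end{proof}

\begin{remark}
The arXiv version of \cite{jane} integrates along the profile $\frac12\sech$, which solves $\dot y^2=y^2(1-4y^2)$. For the function $g$ in the theorem the homoclinic profile is $\sech$, as used here. Our constants should therefore not be compared with the values tabulated there.
\end{remark}

\begin{remark}
The proof of positive entropy uses the initial metric only near the cylinder $|y|\le1$. It thus applies to any closed surface containing an isometric copy of a neighbourhood of that cylinder, such as the sphere of \cite[Corollary C]{jane}.
\end{remark}

\end{document}
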